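\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathscr C}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}

\title{Gorenstein category algebras and the ideal of non-isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the $1$-Gorenstein algebras of finite EI categories are exactly those of the free and projective ones. The proof compares the selfinjective dimension of the algebra with the projective dimension of its quotient by the ideal of non-isomorphisms. It consists of one induction and one dimension count.
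\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and write $\id$ and $\pd$ for injective and projective dimension. A finite dimensional $k$-algebra $A$ is \emph{$d$-Gorenstein} if both $\id{}_AA$ and $\id A_A$ are at most $d$. It is \emph{Gorenstein} if this holds for some $d$.

Let $\C$ be a \emph{finite EI category}: it has finitely many morphisms, and its endomorphisms are invertible. The category algebra $A=k\C$ has the morphisms as a basis. The product $\beta\alpha$ is the composite if this is defined, and is zero otherwise. One calls $\C$ \emph{projective over $k$} if, for all objects $x$ and $y$, the space $k\Hom_\C(x,y)$ is a projective left $k\Aut_\C(y)$-module and a projective right $k\Aut_\C(x)$-module.

Let $J\subseteq A$ be the ideal spanned by the non-isomorphisms. Our main tool is the following statement.

\begin{prop}\label{key}
Let $d\geq 0$. Then $\id{}_AA\leq d$ if and only if $\C$ is projective over $k$ and $\pd (A/J)_A\leq d$.
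\end{prop}

A first consequence is \cite[Proposition 5.1]{Wang}.

\begin{prop}\label{gor}
The algebra $k\C$ is Gorenstein precisely when $\C$ is projective over $k$.
\end{prop}

A non-isomorphism is \emph{unfactorizable} if it is not a composite of two non-isomorphisms. By a \emph{chain} we mean a composable sequence $(\alpha_m,\dots,\alpha_1)$ of unfactorizable morphisms with $m\geq1$. Two chains $(\alpha_m,\dots,\alpha_1)$ and $(\beta_l,\dots,\beta_1)$ are \emph{equivalent} if $l=m$ and
\[
\beta_i=h_i\alpha_ih_{i-1}^{-1}\qquad(1\leq i\leq m)
\]
for some isomorphisms $h_0,\dots,h_m$, where $h_0$ and $h_m$ are identities. The category is \emph{free} if chains with the same composite are always equivalent. For skeletal categories this is the unique factorization property of \cite[Definition 2.7]{Li}, which is the definition used in \cite{Wang}. The wording for arbitrary categories is as in \cite{LL}.

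The purpose of this note is to reprove the following theorem of Wang \cite[Theorem 5.3]{Wang}. The proof also yields the one-sided condition (2).

\begin{thm}\label{main}
For any field $k$ and any finite EI category $\C$, the following conditions on $A=k\C$ are equivalent.
\begin{enumerate}
\item $A$ is $1$-Gorenstein.
\item $\id{}_AA\leq1$.
\item $\C$ is free and projective over $k$.
\end{enumerate}
\end{thm}

The proof in \cite{Wang} first describes the projective and injective modules over triangular matrix rings. It then passes Gorenstein properties between such a ring and its corner rings, using \cite[Theorem 3.3]{Chen} and results of Iwanaga and Zaks. Finally it detects freeness one object at a time by computing projective covers. Here the first two steps are replaced by Proposition~\ref{key}, whose proof takes place over the single algebra $A$, and the third by a count of dimensions. We use only textbook homological algebra and the fact that group algebras are symmetric. The results of \cite{Wang} on general triangular matrix rings are neither needed nor reproved.

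Several ingredients are known. The description of free categories by tensor algebras appears in \cite{CW} and \cite[Section 2.2]{LL}. Our proof of (3)$\Rightarrow$(1) is essentially the argument of Geiss, Leclerc and Schr\"oer \cite{GLS} for their tensor algebras; see also \cite[Section 3]{Kul}. For free categories, the condition $\pd A/J\leq1$ was studied in \cite[Theorem 1.4]{LiK}. The main simplification lies in the converse implication, and comes from the induction in Section~3.

Section~2 sets up a filtration of $A$-modules. Section~3 proves Proposition~\ref{key}, and Section~4 relates freeness to the projectivity of $J$. Theorem~\ref{main} and Proposition~\ref{gor} are deduced in Section~5.

\section{Modules over category algebras}

Modules are finite dimensional, and are left modules unless we say otherwise. We write $D=\Hom_k(-,k)$, and $\add M$ for the class of direct summands of finite direct sums of copies of $M$.

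Passing to a skeleton of $\C$ changes neither freeness nor projectivity. It replaces $A$ and $J$ by a Morita equivalent algebra and the corresponding ideal. So we assume from now on that $\C$ is skeletal.

If there are morphisms $x\to y$ and $y\to x$, then both composites are invertible, and hence $x=y$. We may therefore list the objects as $x_1,\dots,x_n$ so that the non-isomorphisms are exactly the morphisms $x_j\to x_i$ with $i<j$. In particular, $J^n=0$. Let $e_t$ be the identity of $x_t$, and put
\[
R_t=k\Aut_\C(x_t),\qquad R=R_1\times\dots\times R_n.
\]
Then $A=R\oplus J$, and the $e_t$ are central in $R$. The category $\C$ is projective over $k$ exactly when ${}_RA$ and $A_R$ are projective.

We regard $R$-modules as $A$-modules through $A/J\cong R$. As a product of group algebras, $R$ satisfies $DR\cong R$ as bimodules. Thus projective and injective $R$-modules coincide, and
\begin{equation}\label{dual}
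\id{}_AR=\pd (DR)_A=\pd R_A.
\end{equation}

For an $A$-module $M$ and $0\leq t\leq n$, set
\[
F_tM=e_1M\oplus\dots\oplus e_tM .
\]
By the ordering of the objects, $JF_tM\subseteq F_{t-1}M$ for $t\geq1$. So $0=F_0M\subseteq\dots\subseteq F_nM=M$ is a filtration by submodules, and $F_tM/F_{t-1}M$ is the $R_t$-module $e_tM$ with $J$ acting as zero. Consequently,
\begin{equation}\label{layer}
\text{if $e_tM$ is projective over $R$, then } F_tM/F_{t-1}M\in\add{}_AR_t .
\end{equation}
Also $F_{t-1}(Ae_t)=Je_t$, so that
\begin{equation}\label{top}
Ae_t/F_{t-1}(Ae_t)\cong R_t .
\end{equation}

The next lemma is dual to a familiar observation on projective resolutions at a minimal object of the support; compare \cite[Section 17]{Lueck}.

\begin{lem}\label{first}
Let $N$ be an $A$-module of finite injective dimension with $F_{t-1}N=0$. Then $e_tN$ is a projective $R$-module.
\end{lem}

\begin{proof}
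Take a minimal injective resolution $0\to N\to I^0\to\dots\to I^r\to0$. The submodule $F_{t-1}I^0$ meets the essential submodule $N$ in $F_{t-1}N=0$, so it is zero. Then $F_{t-1}(I^0/N)=0$, and repeating the argument gives $F_{t-1}I^j=0$ for all $j$.

It follows that $J$ annihilates $e_tI^j$. Hence $e_tI^j$ is the direct summand cut out by $e_t$ from the injective $R$-module
\[
\{v\in I^j\mid Jv=0\}\cong\Hom_A(A/J,I^j).
\]
So each $e_tI^j$ is injective, and therefore projective, over $R$. The exact sequence $0\to e_tN\to e_tI^0\to\dots\to e_tI^r\to0$ now splits, starting from its right end. Thus $e_tN$ is a direct summand of $e_tI^0$.
\end{proof}

\section{Gorenstein category algebras}

Fix $d\geq0$, and let $\X$ be the class of $A$-modules of injective dimension at most $d$. It is closed under direct summands and extensions. Moreover, if $L\subseteq M$ and both lie in $\X$, then so does $M/L$, by the exact sequence
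\[
\Ext_A^{d+1}(-,M)\longrightarrow\Ext_A^{d+1}(-,M/L)\longrightarrow\Ext_A^{d+2}(-,L).
\]

\begin{lem}\label{induction}
If $A\in\X$, then $R\in\X$, and every module in $\X$ is projective over $R$.
\end{lem}

\begin{proof}
We show by induction on $t$ that $F_tM\in\X$ for \emph{all} $M\in\X$. This is clear for $t=0$. Suppose that it holds for $t-1$. Then
\[
M/F_{t-1}M\in\X\quad\text{for all } M\in\X .
\]
We use this twice.
\begin{enumerate}
\item[(a)] Taking $M=Ae_t$, we get $R_t\in\X$ by \eqref{top}.
\item[(b)] Applying Lemma~\ref{first} to $N=M/F_{t-1}M$, we find that $e_tM\cong e_tN$ is projective over $R$ for every $M\in\X$.
\end{enumerate}
By (a), (b) and \eqref{layer}, the module $F_tM/F_{t-1}M$ lies in $\X$. Hence so does the extension $F_tM$, and the induction is complete.

Thus (a) and (b) hold for all $t$. Summing over $t$ gives the two assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
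By \eqref{dual}, we must show that $A\in\X$ if and only if $\C$ is projective and $R\in\X$.

Suppose that $A\in\X$. By Lemma~\ref{induction}, $R\in\X$ and ${}_RA$ is projective. The injective module $D(A_A)$ also lies in $\X$, so it too is projective over $R$. Dualizing, $A_R$ is injective, hence projective. Therefore $\C$ is projective.

Conversely, suppose that $\C$ is projective and $R\in\X$. By \eqref{layer}, each $F_tA/F_{t-1}A$ lies in $\add{}_AR\subseteq\X$. Hence $A\in\X$.
\end{proof}

\section{Free EI categories}

Let $V\subseteq J$ be the span of the unfactorizable morphisms. The remaining non-isomorphisms span $J^2$. Both sets are stable under composition with automorphisms, so $J=V\oplus J^2$ as $R$-bimodules. Consider the tensor algebra
\[
T=R\oplus V\oplus V^{\otimes2}\oplus\cdots,
\]
with tensor powers taken over $R$, and the algebra map $\pi\colon T\to A$ given by multiplication.

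\begin{lem}\label{tensor}
The map $\pi$ is surjective. It is bijective if and only if $\C$ is free.
\end{lem}

\begin{proof}
For $m\geq1$, the $m$-th tensor power of $V$ over $k$ has as a basis all $m$-tuples of unfactorizable morphisms. Since $R$ is spanned by automorphisms, passing to the tensor power over $R$ has exactly two effects. It kills the tuples that are not composable, and it identifies $(\dots,\beta h,\alpha,\dots)$ with $(\dots,\beta,h\alpha,\dots)$ for each automorphism $h$ of the intermediate object. So the equivalence classes of chains of length $m$ form a basis of $V^{\otimes m}$.

The map $\pi$ is the identity on $R$, and sends the class of a chain to its composite, which is a non-isomorphism. Every non-isomorphism $x_j\to x_i$ is the composite of a chain, by induction on $j-i$. Thus $\pi$ maps a basis of $T$ onto the basis of $A$. It is injective exactly when inequivalent chains have distinct composites.
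\end{proof}

The following is \cite[Proposition 4.5]{Wang} in other notation and with the sides exchanged. We prove it by the classical computation of the powers of a projective ideal, familiar from the radical of a hereditary algebra.

\begin{prop}\label{free}
Suppose that $\C$ is projective over $k$. Then $J_A$ is projective if and only if $\C$ is free.
\end{prop}

\begin{proof}
If $\C$ is free, then $\pi$ identifies $A$ with $T$, and hence $J$ with $V\otimes_RA$. The module $V_R$ is projective, being a direct summand of $A_R$. So $J_A$ is projective.

Conversely, suppose that $J_A$ is projective. By flatness, multiplication $J\otimes_AJ^m\to J^{m+1}$ is bijective for all $m\geq0$, where $J^0=A$. This gives isomorphisms of left $R$-modules
\[
J^{m+1}/J^{m+2}\cong J\otimes_A(J^m/J^{m+1})\cong (J/J^2)\otimes_R(J^m/J^{m+1}),
\]
the second because $J$ annihilates $J^m/J^{m+1}$. Since $A/J\cong R$ and $J/J^2\cong V$, we obtain $J^m/J^{m+1}\cong V^{\otimes m}$ for all $m$. Summing dimensions gives $\dim_kA=\dim_kT$. So the surjection $\pi$ is bijective, and $\C$ is free by Lemma~\ref{tensor}.
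\end{proof}

\section{The main results}

The opposite category $\C^{\mathrm{op}}$ has category algebra $A^{\mathrm{op}}$. It is free, respectively projective, exactly when $\C$ is.

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\pd(A/J)_A\leq1$ if and only if $J_A$ is projective. So Proposition~\ref{key} and then Proposition~\ref{free} give
\begin{align*}
\id{}_AA\leq1&\iff \C\text{ is projective and $J_A$ is projective}\\
&\iff \C\text{ is projective and free}.
\end{align*}
This is the equivalence of (2) and (3). Applied to $\C^{\mathrm{op}}$, it shows that (3) is also equivalent to $\id A_A\leq1$. Hence (3) implies (1), and (1) trivially implies (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gor}]
If $A$ is Gorenstein, then $\C$ is projective by Proposition~\ref{key}. Conversely, let $\C$ be projective. By \eqref{layer}, the module $Je_t=F_{t-1}(Ae_t)$ is filtered by modules in $\add{}_AR_s$ with $s<t$. From $R_t\cong Ae_t/Je_t$ we get $\pd{}_AR_t\leq t-1$ by induction on $t$. So $\pd{}_AR\leq n-1$, and symmetrically $\pd R_A\leq n-1$. Proposition~\ref{key}, applied to $\C$ and $\C^{\mathrm{op}}$, shows that $A$ is $(n-1)$-Gorenstein.
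\end{proof}

\begin{exa}
As in \cite{Wang}, one recovers Li's theorem \cite[Theorem 5.3]{Li}: the algebra $A$ is hereditary exactly when $\C$ is free and every $|\Aut_\C(x)|$ is nonzero in $k$.

By Maschke's theorem, the condition on orders says that $R$ is semisimple. If $A$ is hereditary, then Lemma~\ref{induction} with $d=1$ shows that every $R$-module is projective, so $R$ is semisimple. When $R$ is semisimple, $\C$ is projective and $J$ is the radical of $A$. In that case $A$ is hereditary if and only if $J_A$ is projective, and Proposition~\ref{free} applies.
\end{exa}

\end{document}
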